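\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lap}{-\Delta_{\mathrm{d}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\dimt}{\dim_\tau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
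\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{questionA}{Question A}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical density for the fractional discrete Laplacian]{The critical density for unique continuation \\ of the fractional discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how dense two sets $\Lambda,M\subset\Z^d$ must be for the conditions $u|_\Lambda=0$ and $(\Lap)^su|_M=0$ to force $u\in\ell^2(\Z^d)$ to be zero. For every dimension, every non-integer $s>0$, and every periodic or stationary ergodic pair of sets, this happens exactly when the two densities add up to at least one. The critical density for unique continuation from one set is therefore $\frac12$, and uniqueness holds at that density. For arbitrary sets, the same threshold characterizes a conditional stability estimate. We also construct solutions of fractional discrete Schr\"odinger equations that vanish on arbitrarily thick slabs, answering a question of Fern\'andez-Bertolin, Roncal, and R\"uland. The main argument follows the von Neumann dimension of the solution space while the symbol is continued around its branch points.
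\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{Unique continuation on the lattice}
Let
\begin{equation*}
  \Lap u(x)=\sum_{j=1}^d\big(2u(x)-u(x+e_j)-u(x-e_j)\big),\qquad x\in\Z^d,
\end{equation*}
and define the powers of this operator on $\ell^2=\ell^2(\Z^d)$ by the spectral theorem. The subject of this paper is the following problem.

\begin{questionA}
Let $s>0$ be a non-integer. For which sets $\Lambda,M\subset\Z^d$ is $u=0$ the only function in $\ell^2$ such that $u|_\Lambda=0$ and $(\Lap)^su|_M=0$?
\end{questionA}

As is customary for the Fourier transform \cite{KNS}, we call such a pair $(\Lambda,M)$ a \emph{uniqueness pair}. We call $X$ a \emph{uniqueness set} if $(X,X)$ is a uniqueness pair. This is the global unique continuation property from $X$.

In $\R^d$ and for $0<s<1$, a function that vanishes together with its fractional Laplacian on a nonempty open set is zero. This goes back to Riesz \cite{Riesz}. Ghosh, Salo, and Uhlmann \cite{GSU} proved it in all Sobolev spaces and made it the basis of the fractional Calder\'on problem, where it leads even to uniqueness from one measurement \cite{GRSU}. For discrete subsets of $\R^d$, Motta \cite{Motta} obtained uniqueness when the points crowd together fast enough at infinity, and non-uniqueness for a large class of sets that includes all lattices.

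Unique continuation for the operator on $\Z^d$, whose basic theory is developed in \cite{CRSTV}, was investigated by Fern\'andez-Bertolin, Roncal, and R\"uland \cite{FRR}. They set out to measure how much of the rigidity of the continuum survives discretization. For $0<s<1$, they showed that unique continuation fails from every finite set, and that it holds from the complement of a ball and from the half-space $\{x_d\ge0\}$. On the discrete circle with $2N+1$ points, it fails from every set of at most $N$ points. They also found a bounded potential $V$ on $\Z^2$ and a nonzero solution of $(\Lap)^su=Vu$ that vanishes on a slab of thickness three, and asked for examples of arbitrary thickness \cite[Proposition~1.4 and Remark~1.5]{FRR}.

More recently, Berger and Schilling \cite{BS} treated certain Bernstein functions of the discrete Laplacian, and Liu, Shi, and Zhang \cite{LSZ} proved quantitative unique continuation on $\Z$ for long-range operators with rational symbols. Fractional inverse problems on finite graphs are studied in \cite{CL,Li}. These results leave Question~A open for sets that occupy a fixed proportion of the lattice. To our knowledge, the answer was not known for general periodic sets, or for the random set that contains each site independently with a given probability in $(0,1)$, even when $d=1$.

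There is a natural guess. The unknowns are the values of $u$ outside $\Lambda$, and each point of $M$ gives one equation. Counting suggests that uniqueness requires the densities of $\Lambda$ and $M$ to add up to at least one, in the spirit of Landau's necessary conditions for sampling \cite{Landau}. The difficulty is the converse, since nothing obvious prevents the equations from being dependent. For integer $s$ they often are: a point mass placed in a large hole of $X$ vanishes on $X$ together with its image under $(\Lap)^s$, however close the density of $X$ is to one.

\subsection{Main results}
From now on, $d\ge1$, the number $s>0$ is not an integer, and $L=(\Lap)^s$. Write
\begin{equation*}
  \cN(\Lambda,M)=\{u\in\ell^2 : u|_\Lambda=0,\ Lu|_M=0\}.
\end{equation*}
An \emph{ergodic pair} is a random pair $(\Lambda,M)$ of subsets of $\Z^d$ whose joint law is invariant and ergodic under translations. Its densities are $\D(\Lambda)=\PP(0\in\Lambda)$ and $\D(M)=\PP(0\in M)$. If $K$ is the orthogonal projection onto $\cN(\Lambda,M)$, the \emph{dimension per site} of this space is
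\begin{equation*}
  \dimt\cN(\Lambda,M)=\EE\,\|K\delta_0\|^2 .
\end{equation*}
Our main theorem says that, for non-integer $s$, the count above is exact.

\begin{theorem}\label{thm:main}
For every ergodic pair $(\Lambda,M)$,
\begin{equation}\label{eq:main}
  \dimt\cN(\Lambda,M)=\max\{0,\,1-\D(\Lambda)-\D(M)\}.
\end{equation}
In particular, the following alternative holds.
\begin{enumerate}
  \item If $\D(\Lambda)+\D(M)\ge1$, then $(\Lambda,M)$ is almost surely a uniqueness pair.
  \item If $\D(\Lambda)+\D(M)<1$, then $\cN(\Lambda,M)$ is almost surely infinite-dimensional.
\end{enumerate}
\end{theorem}

A set $X$ is \emph{periodic} if $X+N\Z^d=X$ for some $N\ge1$. A uniformly chosen translate of a pair of periodic sets is an ergodic pair, and translations preserve uniqueness. Hence a periodic set is a uniqueness set if and only if its density is at least $\frac12$. The independent random set of density $\frac12$ is also a uniqueness set almost surely, although it has arbitrarily large holes. So is the quasi-periodic set $\{x:\cos(2\pi\alpha\cdot x+\theta)>0\}$, for every $\alpha\notin\mathbb{Q}^d$ and almost every $\theta$. No mixing or arithmetic hypothesis is needed, and no non-integer value of $s$ is excluded.

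For general sets, uniqueness cannot be decided by uniform density. A half-space has arbitrarily large holes, and Remark~\ref{rem:two-points} exhibits a set of uniform density $\frac12$ that is not a uniqueness set. What the density does decide, for every pair of sets, is whether $u$ can be recovered at most sites with uniform constants. Put $Q_R=[-R,R]^d\cap\Z^d$ and
\begin{align*}
  \D^-(\Lambda,M)&=\liminf_{R\to\infty}\,\inf_{x\in\Z^d}\frac{\#(\Lambda\cap(x+Q_R))+\#(M\cap(x+Q_R))}{\#Q_R},\\
  \D^+(B)&=\limsup_{R\to\infty}\,\sup_{x\in\Z^d}\frac{\#(B\cap(x+Q_R))}{\#Q_R}.
\end{align*}

\begin{theorem}\label{thm:stab}
For arbitrary $\Lambda,M\subset\Z^d$, the following are equivalent.
\begin{enumerate}
  \item $\D^-(\Lambda,M)\ge1$.
  \item For every $\varepsilon>0$ there are $C>0$ and $B\subset\Z^d$, with $\D^+(B)\le\varepsilon$, such that
  \begin{equation}\label{eq:stab}
    |u(x)|^2\le C\Big(\sum_{y\in\Lambda}|u(y)|^2+\sum_{y\in M}|Lu(y)|^2\Big)+\varepsilon\|u\|^2
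  \end{equation}
  for all $u\in\ell^2$ and all $x\notin B$.
\end{enumerate}
\end{theorem}

We do not know whether the strict inequality $\D^-(\Lambda,M)>1$ makes every individual pair a uniqueness pair.

The next result concerns the Schr\"odinger equation. Below the critical density, unique continuation fails even for solutions with a bounded real potential.

\begin{theorem}\label{thm:zeros}
Let $X\subset\Z^d$ be periodic. There exist a bounded potential $V:\Z^d\to\R$ and a nonzero real $u\in\ell^2$ with
\begin{equation*}
  Lu=Vu \ \text{ on }\Z^d,\qquad \{x:u(x)=0\}=X,
\end{equation*}
if and only if $\D(X)<\frac12$.
\end{theorem}

For an integer $R\ge0$, the set $X=\{x: x_1\in[-R,R]+(4R+3)\Z\}$ has density less than $\frac12$. Theorem~\ref{thm:zeros} thus gives a solution that vanishes on the slab $\{|x_1|\le R\}$. This answers the question from \cite{FRR} in all dimensions. We also obtain a criterion for Runge approximation and a uniqueness theorem with one measurement in infinite domains; see Corollary~\ref{cor:inverse}.

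The proof of Theorem~\ref{thm:main} rests on the branching of the symbol of $L$. Branching is also the mechanism in \cite{FRR}, where the vanishing of $u$ on a half-space makes $\widehat u$ analytic. Here $\widehat u$ is merely square integrable, and we apply analytic continuation to the dimension of the solution space instead. Translating the symbol by a real vector does not change this dimension, and we show that continuing the translation along a complex path cannot decrease it. For $d\ge2$, a short path multiplies the symbol by $e^{-2\pi is}$ on a small set of frequencies. If \eqref{eq:main} were false, ergodicity would force this change to decrease the dimension. For $d=1$, we continue the symbol to infinity, where it becomes a fractional shift.

Several ingredients have well-known precedents. Complex translation of the frequency is the device of Thomas \cite{Thomas} for periodic Schr\"odinger operators. The subharmonicity used in Appendix~\ref{app:A} is that of the Fuglede--Kadison determinant \cite{FK,Brown}, and the product argument in Lemma~\ref{lem:coburn} is modeled on Coburn's lemma for Toeplitz operators \cite{Coburn}. For uniqueness at a critical density in the different setting of random exponentials, see Lyons \cite{Lyons} and Ghosh \cite{Ghosh}.

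\subsection{Contents}
Section~\ref{sec:2} sets up the notation and the dimension theory. Theorem~\ref{thm:main} is proved in Section~\ref{sec:3}, Theorem~\ref{thm:stab} in Section~\ref{sec:4}, and Theorem~\ref{thm:zeros} in Section~\ref{sec:5}. Section~\ref{sec:6} contains the application to the inverse problem, and Section~\ref{sec:7} extends the main theorem to powers of the shifted Laplacian. Appendix~\ref{app:A} proves the identity principle for ranks that is used in Section~\ref{sec:3}.

\section{Preliminaries}\label{sec:2}

\subsection{Conventions}
We write $f\lesssim g$ if $f\le Cg$ with a constant $C$, and $f\asymp g$ if also $g\lesssim f$. The torus $\T^d=(\R/2\pi\Z)^d$ carries normalized Lebesgue measure, denoted by $|E|$ or $\mathrm{d}\xi$. Its subsets are always assumed to be Borel. For $X\subset\Z^d$, the symbol $\one_X$ also denotes multiplication by the indicator of $X$, and $\delta_x$ is the unit mass at $x$.

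The Fourier transform is $\widehat u(\xi)=\sum_xu(x)e^{-ix\cdot\xi}$. For $g\in L^\infty(\T^d)$, let $T_g$ be the multiplier $\widehat{T_gu}=g\widehat u$, and let $\Pi_E=T_{\one_E}$. The shifts are $S_xu=u(\cdot-x)$. With this notation,
\begin{equation*}
  L=T_m,\qquad m=p^s,\qquad p(\xi)=\sum_{j=1}^d(2-2\cos\xi_j).
\end{equation*}
The function $p$ is entire, and its only zero on $\T^d$ is the origin.

\subsection{Dimension per site}\label{sec:2.2}
Let $\Omega$ be the compact space of all pairs $\omega=(\Lambda,M)$, with the product topology and the action $\omega+x=(\Lambda+x,M+x)$. Fix an invariant ergodic probability measure $\PP$ on $\Omega$. Let $\cA$ consist of the essentially bounded measurable families $A=(A_\omega)$ of operators on $\ell^2$ that satisfy
\begin{equation*}
  A_{\omega+x}=S_xA_\omega S_x^{*}\qquad\text{for } x\in\Z^d,
\end{equation*}
where families that agree almost surely are identified. It contains $\one_\Lambda$, $\one_M$, and every $T_g$. We need the following standard fact; see \cite[Section~5]{AL} or \cite{LPV}.

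\begin{theoremA}
The algebra $\cA$ is a von Neumann algebra, and $\tau(A)=\EE\langle A_\omega\delta_0,\delta_0\rangle$ is a faithful normal state on $\cA$ with $\tau(AB)=\tau(BA)$.
\end{theoremA}

A \emph{covariant subspace} $\cV=(\cV_\omega)$ is the range of an orthogonal projection $P\in\cA$, and we set $\dimt\cV=\tau(P)$. This number is monotone in $\cV$, and it is zero exactly when $\cV_\omega=\{0\}$ almost surely. Kernels and closures of ranges of elements of $\cA$ are covariant, as are intersections of covariant subspaces. The \emph{rank} of $A\in\cA$ is $\rk A=\dimt\overline{\ran A}$. For example, $\rk\Pi_E=|E|$. The polar decomposition and the trace property give
\begin{equation}\label{eq:rank-nullity}
  \rk A=\rk A^*,\qquad \dimt\cV=\dimt(\cV\cap\ker A)+\dimt\overline{A\cV}.
\end{equation}
Since $\rk A=\sup_{t>0}\tau\big(A^*A(t+A^*A)^{-1}\big)$, the rank is lower semicontinuous in the operator norm.

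We will also use the norm $\|A\|_\tau=\tau(A^*A)^{1/2}$. It satisfies $\|T_g\|_\tau=\|g\|_{L^2}$, and it does not increase when $A$ is multiplied on either side by a contraction. The Cauchy--Schwarz inequality, applied to $A$ and the projection onto $\overline{\ran A}$, yields
\begin{equation}\label{eq:CS}
  |\tau(A)|^2\le(\rk A)\,\|A\|_\tau^2 .
\end{equation}

For holomorphic matrix functions, an upper bound on the rank propagates because the minors are holomorphic. The same conclusion holds in $\cA$, as we show in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:identity}
Let $O\subset\C$ be an open disc and let $A:O\to\cA$ be holomorphic in the operator norm. If $\rk A(z)\le r$ for all $z$ in a nondegenerate segment contained in $O$, then $\rk A(z)\le r$ for all $z\in O$.
\end{proposition}

\section{Uniqueness for ergodic pairs}\label{sec:3}

Throughout this section, $(\Lambda,M)$ is an ergodic pair. We let the symbol vary and allow a constraint on the frequencies. For $g\in L^\infty(\T^d)$ and $E\subset\T^d$, consider the covariant subspaces
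\begin{align*}
  \cN_{g,E}&=\{u\in\ell^2: u|_\Lambda=0,\ (T_gu)|_M=0,\ \Pi_Eu=0\},\\
  \cN'_{g}&=\{v\in\ell^2: v|_{M^c}=0,\ (T_{\bar g}v)|_{\Lambda^c}=0\}.
\end{align*}
Their dimensions per site are denoted by $n(g,E)$ and $n'(g)$, and we omit $E$ when it is empty. Thus $\cN_m=\cN(\Lambda,M)$ and $\cN'_m=\cN(M^c,\Lambda^c)$.

If $P_E$ is the projection onto $\ker\one_\Lambda\cap\ker\Pi_E$, then \eqref{eq:rank-nullity} gives
\begin{equation}\label{eq:n-rank}
  n(g,E)=\tau(P_E)-\rk(\one_MT_gP_E).
\end{equation}
In the same way, $n'(g)=\D(M)-\rk(\one_{\Lambda^c}T_{\bar g}\one_M)$. Since $P_\emptyset=\one_{\Lambda^c}$ and adjoint operators have equal ranks,
\begin{equation}\label{eq:index}
  n(g)-n'(g)=1-\D(\Lambda)-\D(M).
\end{equation}
Formula \eqref{eq:main} is therefore equivalent to the assertion that $n(m)=0$ or $n'(m)=0$.

\subsection{From real translations to complex ones}\label{sec:3.1}
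We start with two elementary properties of $n(g,E)$.

\begin{lemma}\label{lem:basic}
Let $g,h\in L^\infty(\T^d)$, $E,F\subset\T^d$, and $\theta\in\R^d$. Then
\begin{enumerate}
  \item $n(g(\cdot+\theta),E-\theta)=n(g,E)$;
  \item $|n(g,E)-n(h,F)|\le|\{g\ne h\}|+|E\triangle F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $e^{-i\theta\cdot x}$ is unitary, fixes $\delta_0$, and maps $\cN_{g,E}$ onto $\cN_{g(\cdot+\theta),E-\theta}$. This proves (i). For (ii), let $Y=\{g\ne h\}\cup(E\triangle F)$. The spaces $\cN_{g,E}$ and $\cN_{h,F}$ have the same intersection with $\ker\Pi_Y$. By \eqref{eq:rank-nullity}, passing to this intersection lowers each dimension by at most $\rk\Pi_Y=|Y|$.
\end{proof}

The translates of $m$ do not form a holomorphic family, because $m$ is singular at the origin. Item (ii) allows us to discard the frequencies that run into a singularity.

\begin{proposition}\label{prop:continuation}
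Let $v\in\R^d$ and let $\gamma:[0,1]\to\C$ be a piecewise $C^1$ path with $\gamma(0)=0$. Assume that
\begin{equation*}
  Z=\{\xi\in\T^d: p(\xi+\gamma(t)v)=0\text{ for some }t\in[0,1]\}
\end{equation*}
has measure zero. For $\xi\notin Z$, let $g_t(\xi)$ be the branch of $p(\xi+\gamma(t)v)^s$ that is continuous in $t$ and satisfies $g_0(\xi)=m(\xi)$. Then
\begin{equation*}
  n(g_1,E)\ge n(m,E)\qquad\text{for every } E\subset\T^d.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and a compact set $G\subset\T^d\setminus Z$ with $|\T^d\setminus G|<\varepsilon$. For all sufficiently small real $z$ we have $|E\triangle(E-zv)|<\varepsilon$, and Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:start}
  n\big(\one_G\,m(\cdot+zv),E\big)\ge n\big(m(\cdot+zv),E-zv\big)-2\varepsilon=n(m,E)-2\varepsilon .
\end{equation}

By compactness, there is $r_0>0$ such that
\begin{equation*}
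  \Big|\frac{p(\xi+zv)}{p(\xi+\gamma(t)v)}-1\Big|\le\frac12\qquad\text{for }\xi\in G,\ t\in[0,1],\ |z-\gamma(t)|<r_0.
\end{equation*}
Choose $0=t_0<\dots<t_J=1$ so that $\gamma([t_j,t_{j+1}])$ lies in the open disc $O_j$ of center $\gamma(t_j)$ and radius $r_0$. For $z\in O_j$, define
\begin{equation*}
  h_{j,z}(\xi)=g_{t_j}(\xi)\Big(\frac{p(\xi+zv)}{p(\xi+\gamma(t_j)v)}\Big)^s\quad\text{for }\xi\in G,
  \qquad h_{j,z}(\xi)=0\quad\text{for }\xi\notin G,
\end{equation*}
using the principal power. The binomial series shows that $z\mapsto h_{j,z}$ is holomorphic with values in $L^\infty(\T^d)$. By uniqueness of continuous branches, $h_{j,\gamma(t)}=\one_Gg_t$ for $t\in[t_j,t_{j+1}]$. For each $\xi\in G$, the functions $h_{j,z}(\xi)$ and $h_{j+1,z}(\xi)$ are thus branches of the same power that agree at $z=\gamma(t_{j+1})$. Hence they agree on $O_j\cap O_{j+1}$.

We claim that
\begin{equation}\label{eq:chain}
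  n(h_{j,z},E)\ge n(m,E)-2\varepsilon\qquad\text{for } z\in O_j,\ 0\le j\le J.
\end{equation}
By \eqref{eq:n-rank}, this is an upper bound on the rank of the holomorphic family $\one_MT_{h_{j,z}}P_E$. By Proposition~\ref{prop:identity}, it is enough to know it on one segment in $O_j$. For $j=0$, such a segment is provided by \eqref{eq:start}, since $h_{0,z}=\one_G\,m(\cdot+zv)$ for small real $z$. Once \eqref{eq:chain} is known for $j$, any segment in $O_j\cap O_{j+1}$ serves for $j+1$. This proves the claim.

Taking $j=J$ and $z=\gamma(1)$, and applying Lemma~\ref{lem:basic}(ii) once more, we get $n(g_1,E)\ge n(m,E)-3\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Small sets of frequencies}\label{sec:3.2}
Let $K$ and $K'$ be the projections onto $\cN_m$ and $\cN'_m$, and put
\begin{equation*}
  \rho(E)=\rk(\Pi_EK),\qquad\rho'(E)=\rk(\Pi_EK').
\end{equation*}
Both numbers are at most $|E|$. By \eqref{eq:rank-nullity},
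\begin{equation}\label{eq:rho}
  \rho(E)=n(m)-n(m,E).
\end{equation}
Since $\rho'$ is the function $\rho$ of the ergodic pair $(M^c,\Lambda^c)$, the next two lemmas apply to it as well.

\begin{lemma}\label{lem:invariance}
If $d\ge2$, then $\rho(E+\theta)=\rho(E)$ for all $E\subset\T^d$ and $\theta\in\R^d$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:continuation} with $v=\theta$ and $\gamma(t)=t$. The set $Z=\{-t\theta:0\le t\le1\}$ is null because $d\ge2$, and $g_1=m(\cdot+\theta)$. Together with Lemma~\ref{lem:basic}(i), this gives
\begin{equation*}
  n(m,E+\theta)=n(m(\cdot+\theta),E)\ge n(m,E).
\end{equation*}
Replacing $(E,\theta)$ by $(E+\theta,-\theta)$ yields the reverse inequality. Now use \eqref{eq:rho}.
\end{proof}

Ergodicity shows that a nonzero solution space nearly fills the range of $\Pi_E$ when $E$ has small diameter.

\begin{lemma}\label{lem:local-rank}
Assume that $n(m)>0$ and that $\rho$ is translation invariant. Let $E_k\subset B(0,r_k)\subset\T^d$ have positive measure, where $r_k\to0$. Then $\rho(E_k)/|E_k|\to1$.
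\end{lemma}

\begin{proof}
Consider $f\in L^2(\Omega;\ell^2)$ given by $f(\omega)=K_\omega\delta_0$, and let $b=\EE f\in\ell^2$. Then $b\neq0$, because $b(0)=n(m)$. By covariance and the trace property,
\begin{equation*}
  \tau(KS_xK)=b(-x),\qquad \|KS_xK\|_\tau^2=\tau(KS_x^*KS_x)=\EE\langle f(\omega-x),f(\omega)\rangle .
\end{equation*}
The spectral theorem for the translations acting on $L^2(\Omega;\ell^2)$ provides a finite positive measure $\nu$ on $\T^d$ such that
\begin{equation*}
  \|KS_xK\|_\tau^2=\int_{\T^d}e^{ix\cdot\eta}\dd\nu(\eta).
\end{equation*}
The mass $\nu(\{0\})$ is the squared norm of the projection of $f$ onto the invariant vectors. By ergodicity these vectors are the constants, so $\nu(\{0\})=\|b\|^2$.

Let $E\subset B(0,r)$ have positive measure, and put $a(x)=\int_Ee^{ix\cdot\xi}\dd\xi$. For $\theta\in\T^d$,
\begin{equation*}
  A_\theta:=K\Pi_{E+\theta}K=\sum_{x\in\Z^d}e^{ix\cdot\theta}a(x)\,KS_xK,
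\end{equation*}
where the series converges in $\|\cdot\|_\tau$, uniformly in $\theta$. Parseval's identity in the variable $\theta$ gives
\begin{equation*}
  \int_{\T^d}|\tau(A_\theta)|^2\dd\theta=\sum_x|a(x)|^2|b(-x)|^2 .
\end{equation*}
Since $\sum_x|a(x)|^2e^{ix\cdot\eta}=|E\cap(E+\eta)|$, it also gives
\begin{equation*}
  \int_{\T^d}\|A_\theta\|_\tau^2\dd\theta=\sum_x|a(x)|^2\|KS_xK\|_\tau^2=\int_{\T^d}|E\cap(E+\eta)|\dd\nu(\eta)\le|E|\,\nu(B(0,2r)).
\end{equation*}
The operators $A_\theta$ and $\Pi_{E+\theta}K$ have the same kernel, so $\rk A_\theta=\rho(E+\theta)=\rho(E)$. Integrating \eqref{eq:CS} in $\theta$, we obtain
\begin{equation*}
  1\ge\frac{\rho(E)}{|E|}\ge\frac{1}{\nu(B(0,2r))}\sum_x\frac{|a(x)|^2}{|E|^2}\,|b(-x)|^2 .
\end{equation*}
Take $E=E_k$ and $r=r_k$. For each $x$, the quotient $|a(x)|/|E_k|$ is at most one and tends to one. Hence the sum tends to $\|b\|^2$. The denominator tends to $\nu(\{0\})=\|b\|^2$, and the lemma follows.
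\end{proof}

The last lemma of this subsection describes the effect of changing the symbol on $E$.

\begin{lemma}\label{lem:drop}
Let $h\in L^\infty(\T^d)$ and suppose that $\{h\ne m\}=E$ up to a null set. Then
\begin{equation*}
  n(h)\le n(m)+|E|-\rho(E)-\rho'(E).
\end{equation*}
\end{lemma}

\begin{proof}
Let $u\in\cN_h$ and $v\in\cN'_m$. Since $v$ is supported in $M$, we have $\langle T_hu,v\rangle=0$. Since $u$ is supported in $\Lambda^c$, we have $\langle T_mu,v\rangle=\langle u,T_mv\rangle=0$. Consequently, $T_{h-m}$ maps $\cN_h$ into $\ran\Pi_E\cap\ker K'$. By \eqref{eq:rank-nullity}, the dimension per site of this intersection is
\begin{equation*}
  |E|-\rk(K'\Pi_E)=|E|-\rho'(E).
\end{equation*}
On the other hand, $\ker T_{h-m}=\ker\Pi_E$, so
\begin{equation*}
  \cN_h\cap\ker T_{h-m}=\cN_{h,E}=\cN_{m,E}.
\end{equation*}
By \eqref{eq:rho}, this space has dimension per site $n(m)-\rho(E)$. Apply \eqref{eq:rank-nullity} with $\cV=\cN_h$ and $A=T_{h-m}$.
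\end{proof}

\subsection{The fractional shift}\label{sec:3.3}
The proof of Lemma~\ref{lem:invariance} is not available on the line, where a segment has positive measure. In that case we compare $m$ with the symbol
\begin{equation*}
  \sigma(\xi)=e^{-is\xi},\qquad0<\xi<2\pi,
\end{equation*}
for which the desired alternative holds without any randomness.

\begin{lemma}\label{lem:coburn}
For arbitrary $\Lambda,M\subset\Z$, at least one of the spaces $\cN_\sigma$ and $\cN'_\sigma$ is trivial.
\end{lemma}

\begin{proof}
Let $u\in\cN_\sigma$, $v\in\cN'_\sigma$, and $w=T_{\bar\sigma}v$. Define the entire functions
\begin{equation*}
  F(z)=\frac1{2\pi}\int_0^{2\pi}\widehat u(t)e^{izt}\dd t,\qquad H(z)=\frac1{2\pi}\int_0^{2\pi}\overline{\widehat w(t)}e^{-izt}\dd t .
\end{equation*}
For $x\in\Z$,
\begin{equation*}
  F(x)H(x)=u(x)\overline{w(x)}=0,\qquad F(x-s)H(x-s)=(T_\sigma u)(x)\overline{v(x)}=0.
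\end{equation*}
Indeed, $u$ vanishes on $\Lambda$ and $w$ on $\Lambda^c$, while $T_\sigma u$ vanishes on $M$ and $v$ on $M^c$. Since $s\notin\Z$, the quotient
\begin{equation*}
  \Psi(z)=\frac{F(z)H(z)}{\sin(\pi z)\,\sin(\pi(z+s))}
\end{equation*}
is entire.

The function $F$ is bounded in the upper half-plane and $H$ is bounded in the lower one. Both are $O(e^{2\pi|\IM z|})$, and hence so is $FH$. Outside small disjoint discs of a fixed radius around its zeros, the denominator has modulus $\gtrsim e^{2\pi|\IM z|}$. By the maximum principle in those discs, $\Psi$ is bounded and therefore constant. As $y\to+\infty$ we have $F(iy)\to0$, so $\Psi(iy)\to0$. Thus $FH\equiv0$, which means that $u=0$ or $v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:3.4}
By \eqref{eq:index}, we have to show that $n(m)=0$ or $n'(m)=0$.

\smallskip
\textit{Case $d\ge2$.} Write $\xi=(\xi_1,\xi')\in[-\pi,\pi)^d$, and define $\kappa=\kappa(\xi')\ge0$ by
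\begin{equation*}
  2\cosh\kappa=2+\sum_{j=2}^d(2-2\cos\xi_j).
\end{equation*}
Then $p(\xi+ze_1)=2\cosh\kappa-2\cos(\xi_1+z)$. As a function of $z$, this vanishes exactly at the points
\begin{equation}\label{eq:zeros}
  z\in-\xi_1\pm i\kappa(\xi')+2\pi\Z,
\end{equation}
and the zeros are simple when $\kappa(\xi')>0$.

Let $0<r<1$. We apply Proposition~\ref{prop:continuation} with $v=e_1$ and with the upper semicircle $\gamma(t)=r(1-e^{-i\pi t})$, which runs from $0$ to $2r$. By \eqref{eq:zeros},
\begin{equation*}
  Z=\{\xi:(\xi_1+r)^2+\kappa(\xi')^2=r^2\}.
\end{equation*}
This set is null, since it contains at most two points for each $\xi'$.

Fix $\xi\notin Z$ with $\xi'\ne0$. Close $\gamma$ by the real segment from $2r$ to $0$, on which $p(\xi+ze_1)>0$. The resulting contour is clockwise. It surrounds one zero if $(\xi_1+r)^2+\kappa^2<r^2$, and none otherwise. By the argument principle, $g_1(\xi)=e^{-2\pi is}m(\xi+2re_1)$ in the first case and $g_1(\xi)=m(\xi+2re_1)$ in the second. Hence $h_r=g_1(\cdot-2re_1)$ satisfies, almost everywhere,
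\begin{equation*}
  h_r=\begin{cases}e^{-2\pi is}\,m&\text{on }E_r,\\ m&\text{off }E_r,\end{cases}
  \qquad E_r=\{\xi:(\xi_1-r)^2+\kappa(\xi')^2<r^2\}.
\end{equation*}
Proposition~\ref{prop:continuation} and Lemma~\ref{lem:basic}(i) give $n(h_r)\ge n(m)$. Since $e^{-2\pi is}\ne1$, Lemma~\ref{lem:drop} applies, and we conclude that
\begin{equation}\label{eq:contradiction}
  \rho(E_r)+\rho'(E_r)\le|E_r| .
\end{equation}

The sets $E_r$ are open and nonempty, and they shrink to the origin as $r\to0$. If $n(m)$ and $n'(m)$ were both positive, Lemmas~\ref{lem:invariance} and~\ref{lem:local-rank} would give
\begin{equation*}
  \frac{\rho(E_r)+\rho'(E_r)}{|E_r|}\longrightarrow2,
\end{equation*}
which contradicts \eqref{eq:contradiction}.

\smallskip
\textit{Case $d=1$.} Let $y>0$ and apply Proposition~\ref{prop:continuation} with $v=1$ and $\gamma(t)=iyt$. Here $Z=\{0\}$. For $0<\xi<2\pi$,
\begin{equation*}
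  p(\xi+iy)=e^{y}e^{i(\pi-\xi)}\big(1-e^{-y}e^{i\xi}\big)^2 .
\end{equation*}
The continued symbol is therefore
\begin{equation*}
  g_1(\xi)=e^{sy}e^{is(\pi-\xi)}\big(1-e^{-y}e^{i\xi}\big)^{2s},
\end{equation*}
with the principal power. To check the branch, observe that this expression is continuous in $y\ge0$ and equals $m(\xi)$ at $y=0$, because $1-e^{i\xi}=2\sin(\xi/2)e^{i(\xi-\pi)/2}$.

Multiplying a symbol by a nonzero constant does not change $n$, and $e^{-sy-i\pi s}g_1\to\sigma$ uniformly as $y\to\infty$. By \eqref{eq:n-rank} and the lower semicontinuity of the rank, $n(\sigma)\ge n(m)$. Then \eqref{eq:index} gives $n'(\sigma)\ge n'(m)$ as well.

The event $\{\cN_\sigma=\{0\}\}$ is translation invariant, so its probability is zero or one. By Lemma~\ref{lem:coburn}, either $n(\sigma)=0$ or $n'(\sigma)=0$. Hence $n(m)=0$ or $n'(m)=0$.

\smallskip
This proves \eqref{eq:main}, and item (i) follows from the faithfulness of $\tau$. Under the hypothesis of item (ii), the ergodic theorem shows that the averages of $\|K\delta_x\|^2$ over $Q_R$ almost surely have a positive limit. The projection $K$ then has infinite trace on $\ell^2$, so its range is infinite-dimensional. \qed

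\begin{remark}
The space $\ell^2$ cannot be replaced by $\ell^\infty$. The bounded function $\prod_{j}\sin(\pi x_j/2)$ is an eigenfunction of $L$, with eigenvalue $(2d)^s$. Its zero set is periodic and has density $1-2^{-d}$.
\end{remark}

\section{Stability for arbitrary pairs}\label{sec:4}

We now pass from ergodic pairs to arbitrary ones by compactness. For $\omega=(\Lambda,M)\in\Omega$ and $t>0$, set
\begin{equation*}
  H_\omega=\one_\Lambda+L\one_ML,\qquad\Phi_t(\omega)=\langle(1+tH_\omega)^{-1}\delta_0,\delta_0\rangle,\qquad\chi(\omega)=\one_\Lambda(0)+\one_M(0).
\end{equation*}
The operators $H_\omega$ are nonnegative, uniformly bounded, and strongly continuous in $\omega$. Hence $\Phi_t:\Omega\to[0,1]$ is continuous. Since $\ker H_\omega=\cN(\Lambda,M)$, the functions $\Phi_t$ decrease to $\Phi_\infty(\omega)=\|K_\omega\delta_0\|^2$ as $t\to\infty$. Theorem~\ref{thm:main} states that
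\begin{equation}\label{eq:main-again}
  \int\Phi_\infty\dd\PP=\max\Big\{0,\,1-\int\chi\dd\PP\Big\}\qquad\text{for every ergodic }\PP .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Fix $\omega_0=(\Lambda,M)$. By covariance and the Cauchy--Schwarz inequality,
\begin{equation*}
  \Phi_t(\omega_0-x)=\langle(1+tH_{\omega_0})^{-1}\delta_x,\delta_x\rangle=\sup_{u\ne0}\frac{|u(x)|^2}{\|u\|^2+t\langle H_{\omega_0}u,u\rangle}.
\end{equation*}
Thus \eqref{eq:stab} holds at $x$ for all $u$ if and only if $\Phi_{C/\varepsilon}(\omega_0-x)\le\varepsilon$.

Let $\Omega_0$ be the closure of the orbit of $\omega_0$, and let $\cP$ be the weakly compact set of invariant probability measures on $\Omega_0$. To a cube $x+Q_R$ we associate the \emph{empirical measure}, which is the law of $\omega_0-y$ when $y$ is uniform in that cube. If $R\to\infty$ along a sequence of cubes, then every weak limit of the empirical measures belongs to $\cP$.

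\smallskip
\textit{Proof that \textup{(i)} implies \textup{(ii)}.} Each $\omega\in\Omega_0$ agrees on $Q_R$ with a translate of $\omega_0$. Averaging over $Q_R$ and letting $R\to\infty$, we find $\int\chi\dd\PP\ge\D^-(\Lambda,M)\ge1$ for every $\PP\in\cP$. By \eqref{eq:main-again} and the ergodic decomposition, $\int\Phi_\infty\dd\PP=0$ for every $\PP\in\cP$.

The continuous functions $\PP\mapsto\int\Phi_t\dd\PP$ therefore decrease to zero on $\cP$. By Dini's theorem, there is $t$ such that $\int\Phi_t\dd\PP\le\varepsilon^2$ for all $\PP\in\cP$. Put
\begin{equation*}
  C=\varepsilon t,\qquad B=\{x:\Phi_t(\omega_0-x)>\varepsilon\}.
\end{equation*}
Then \eqref{eq:stab} holds outside $B$. Take a sequence of cubes along which the proportion of $B$ tends to $\D^+(B)$, and let $\PP$ be a weak limit of their empirical measures. We obtain $\varepsilon\D^+(B)\le\int\Phi_t\dd\PP\le\varepsilon^2$.

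\smallskip
\textit{Proof that \textup{(ii)} implies \textup{(i)}.} Choose a weak limit $\PP$ of empirical measures with $\int\chi\dd\PP=\D^-(\Lambda,M)$. Given $\varepsilon$, take $C$ and $B$ from (ii). Then $\Phi_{C/\varepsilon}(\omega_0-x)\le\varepsilon+\one_B(x)$, and hence $\int\Phi_{C/\varepsilon}\dd\PP\le2\varepsilon$. By \eqref{eq:main-again} and the ergodic decomposition,
\begin{equation*}
  1-\D^-(\Lambda,M)\le\int\Phi_\infty\dd\PP\le2\varepsilon .
\end{equation*}
Since $\varepsilon$ is arbitrary, (i) follows.
\end{proof}

\begin{remark}\label{rem:two-points}
The exceptional set $B$ cannot be omitted. Let $d=1$. By Theorem~\ref{thm:main}, $2\Z$ is a uniqueness set. However, $2\Z\setminus\{0,2\}$ is not. Indeed, define
\begin{equation*}
  \widehat u(\xi)=\frac{1+e^{-2i\xi}}{m(\xi)-m(\xi+\pi)}.
\end{equation*}
The denominator vanishes only at $\pm\frac\pi2$, to first order, so $\widehat u$ is bounded. Since $\widehat u(\xi+\pi)=-\widehat u(\xi)$, the function $u$ vanishes on $2\Z$. The Fourier transform of $\one_{2\Z}Lu$ is $\frac12(m(\xi)-m(\xi+\pi))\widehat u(\xi)$, so $\one_{2\Z}Lu=\frac12(\delta_0+\delta_2)$.
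\end{remark}

\section{Non-uniqueness for Schr\"odinger equations}\label{sec:5}

For a periodic set, the vanishing conditions split into a finite linear system at each frequency. We solve these systems smoothly on a small set of frequencies that avoids the singularity of the symbol, as is done for lattices in $\R^d$ in \cite[Theorem~1.3]{Motta}. To obtain a bounded potential we need, in addition, a lower bound for the solution outside $X$. It will come from Theorem~\ref{thm:main} and a suitable envelope.

\subsection{Bloch matrices}\label{sec:5.1}
Fix $N\ge1$ and let $G=(\Z/N\Z)^d$. We identify subsets of $G$, and functions on $G$, with their periodic extensions to $\Z^d$. For $\theta\in\R^d$, let $L_\theta$ be the operator on $\C^G$ defined by
\begin{equation*}
  L_\theta e^{i\eta\cdot x}=m(\theta+\eta)e^{i\eta\cdot x},\qquad\eta\in\tfrac{2\pi}N\Z^d .
\end{equation*}
We regard it as a matrix indexed by $G\times G$. It is continuous in $\theta$, and smooth for $\theta\notin\frac{2\pi}N\Z^d$.

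Let $\theta\mapsto\phi_\theta\in\C^G$ be bounded, measurable, and compactly supported. Expanding $\phi_\theta$ in characters shows that
\begin{equation}\label{eq:bloch}
  U(x)=\int_{\R^d}e^{i\theta\cdot x}\phi_\theta(x)\dd\theta
  \quad\text{belongs to }\ell^2,\qquad
  LU(x)=\int_{\R^d}e^{i\theta\cdot x}(L_\theta\phi_\theta)(x)\dd\theta .
\end{equation}
If $\phi$ is supported in a cube of side $2\pi/N$ and is not almost everywhere zero, then $U\ne0$, because different characters contribute on disjoint sets of frequencies.

\begin{lemma}\label{lem:minors}
For almost every $\theta$, every minor of $L_\theta$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that the minor with rows $I$ and columns $J$ vanishes on a set $\Theta$ of positive measure. We may assume that $\Theta$ lies in a cube of side $2\pi/N$. For $\theta\in\Theta$, choose measurably a unit vector $\phi_\theta$ supported in $J$ with $(L_\theta\phi_\theta)|_I=0$, and put $\phi_\theta=0$ for other $\theta$. Then \eqref{eq:bloch} defines a nonzero element of $\cN(J^c,I)$. But $\D(J^c)+\D(I)=1$, which contradicts Theorem~\ref{thm:main}.
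\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}\label{sec:5.2}
If $Lu=Vu$ and $u$ vanishes on $X$, then $u\in\cN(X,X)$. For $u\neq0$, Theorem~\ref{thm:main} forces $\D(X)<\frac12$.

Conversely, let $X\subset G$ with $\#X<\#Y$, where $Y=G\setminus X$. By Lemma~\ref{lem:minors} and continuity, there is $\theta_0\in2\pi\mathbb{Q}^d\setminus\frac{2\pi}N\Z^d$ at which all minors of $L_{\theta_0}$ are nonzero.

For each $y\in Y$, choose $J\subset Y$ with $y\in J$ and $\#J=\#X+1$. By Cramer's rule, the signed maximal minors of the $X\times J$ block of $L_\theta$ form a vector supported in $J$ that is annihilated by this block. (If $X$ is empty, take $\delta_y$.) This vector is smooth in $\theta$ near $\theta_0$, and its entry at $y$ is nonzero at $\theta_0$. A generic linear combination of these vectors gives a smooth family $\phi_\theta$, defined near $\theta_0$, such that
\begin{equation}\label{eq:phi}
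  \phi_\theta|_X=0,\qquad(L_\theta\phi_\theta)|_X=0,\qquad\phi_{\theta_0}(y)\ne0\quad\text{for all }y\in Y.
\end{equation}
Since $\theta_0\in2\pi\mathbb{Q}^d$, the function $e^{i\theta_0\cdot x}\phi_{\theta_0}(x)$ takes finitely many values. After multiplying $\phi$ by a suitable complex constant, we may therefore assume that
\begin{equation}\label{eq:lower}
  \big|\RE\big(e^{i\theta_0\cdot x}\phi_{\theta_0}(x)\big)\big|\ge1\qquad\text{for all }x\in\Z^d\setminus X .
\end{equation}

We next choose the envelope. Let $w_0(y)=(1+|y|)^{-d-1}$ on $\R^d$, and let $w$ be the convolution of $w_0$ with a nonzero nonnegative Schwartz function whose Fourier transform has compact support. Then $w\asymp w_0$, and
\begin{equation*}
  w(y)=\int_{\R^d}a(\eta)e^{iy\cdot\eta}\dd\eta
\end{equation*}
for a continuous, compactly supported function $a$. We claim that, for every function $\beta$ that is smooth near $\theta_0$,
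\begin{equation}\label{eq:envelope}
  \int_{\R^d}a(\eta)\beta(\theta_0+\varepsilon\eta)e^{iy\cdot\eta}\dd\eta=\big(\beta(\theta_0)+O(\varepsilon)\big)w(y)\qquad\text{as }\varepsilon\to0,
\end{equation}
uniformly in $y\in\R^d$. To see this, let $\zeta\in C_c^\infty(\R^d)$ be equal to one on the support of $a$. The function $\zeta(\eta)(\beta(\theta_0+\varepsilon\eta)-\beta(\theta_0))$ is $O(\varepsilon)$ in every $C^k$ norm, so its inverse Fourier transform is $O(\varepsilon w_0)$. The error in \eqref{eq:envelope} is thus $O(\varepsilon\,w_0*w)$, and $w_0*w\lesssim w$.

For small $\varepsilon>0$, define
\begin{equation*}
  U(x)=\int_{\R^d}a(\eta)\,e^{i(\theta_0+\varepsilon\eta)\cdot x}\,\phi_{\theta_0+\varepsilon\eta}(x)\dd\eta,\qquad u=\RE U .
\end{equation*}
The symbol $m$ is real and even, so $Lu=\RE LU$. By \eqref{eq:bloch} and \eqref{eq:phi}, we have $u\in\ell^2$, and both $u$ and $Lu$ vanish on $X$. Apply \eqref{eq:envelope}, with $y=\varepsilon x$, to the finitely many entries of $\phi_\theta$ and $L_\theta\phi_\theta$. In view of \eqref{eq:lower}, for $\varepsilon$ small enough we get
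\begin{equation*}
  |u(x)|\ge\tfrac12w(\varepsilon x),\qquad|Lu(x)|\lesssim w(\varepsilon x)\qquad\text{for }x\notin X .
\end{equation*}
Hence the zero set of $u$ is exactly $X$. The potential given by $V=Lu/u$ outside $X$ and by $V=0$ on $X$ is real and bounded, and $Lu=Vu$ on $\Z^d$. \qed

\section{The inverse problem revisited}\label{sec:6}

In the continuum, unique continuation yields Runge approximation \cite{GSU} and the recovery of a potential from one measurement \cite{GRSU}. The same reasoning now applies to infinite subsets of the lattice. Let $0<s<1$. Then
\begin{equation}\label{eq:kernel}
  Lu(x)=\sum_{y\ne x}k_s(x-y)\big(u(x)-u(y)\big),
\end{equation}
where the kernel $k_s$ is summable and strictly positive on $\Z^d\setminus\{0\}$; see \cite[Section~2.1]{FRR}.

Let $(O,W)$ be an ergodic pair of disjoint sets, where $O$ is the unknown medium and $W$ is the set of sensors. Call $q:O\to\R$ \emph{admissible} if it is bounded and $\inf q>0$. For such $q$ and $f\in\ell^2(O^c)$, the problem
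\begin{equation*}
  \begin{cases}(L+q)u=0&\text{in }O,\\ u=f&\text{in }O^c\end{cases}
\end{equation*}
has a unique solution $u_{q,f}\in\ell^2$, because $\one_OL\one_O+q$ is invertible on $\ell^2(O)$.

\begin{corollary}\label{cor:inverse}
The following statements hold almost surely, simultaneously for all admissible potentials.
\begin{enumerate}
  \item The set $\{u_{q,f}|_O:f\in\ell^2(W)\}$ is dense in $\ell^2(O)$ if and only if $\D(W)\ge\D(O)$.
  \item Suppose that $\D(W)\ge\D(O)$, and let $f\in\ell^2(O^c)$ be nonnegative and nonzero. If $Lu_{q_1,f}=Lu_{q_2,f}$ on $W$, then $q_1=q_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, almost surely $\cN(O^c,W)$ is trivial if and only if $\D(W)\ge\D(O)$.

For (i), note that $u_{q,f}|_O=-(\one_OL\one_O+q)^{-1}\one_OLf$. Density is therefore equivalent to the density of $\{\one_OLf:f\in\ell^2(W)\}$. The orthogonal complement of this set in $\ell^2(O)$ is $\cN(O^c,W)$.

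For (ii), the difference $u_{q_1,f}-u_{q_2,f}$ lies in $\cN(O^c,W)$, so both solutions equal the same real function $u$. We claim that $u>0$ on $O$. Otherwise, since $u$ tends to zero at infinity and $f\ge0$, it attains a nonpositive global minimum at some $x\in O$. As $u$ is not constant, \eqref{eq:kernel} gives $Lu(x)+q_1(x)u(x)<0$, which is impossible. Hence $q_1=-Lu/u=q_2$ on $O$.
\end{proof}

\section{Extension to the shifted Laplacian}\label{sec:7}

The proof of Theorem~\ref{thm:main} does not depend on the slow decay of the kernel of $L$. It also works for the following operators, whose symbols are real analytic and whose kernels decay exponentially.

\begin{theorem}\label{thm:shifted}
Let $\mu>0$ and $s\in\R\setminus\Z$. Then Theorems~\ref{thm:main}, \ref{thm:stab}, and~\ref{thm:zeros} hold for $L=(\Lap+\mu)^s$, in every dimension.
\end{theorem}

\begin{proof}
Replace $p$ by $p+\mu$ throughout. Proposition~\ref{prop:continuation} and Lemmas~\ref{lem:basic}, \ref{lem:local-rank}, and~\ref{lem:drop} are unchanged. Since $p+\mu$ has no real zeros, the set $Z$ in the proof of Lemma~\ref{lem:invariance} is empty, and that lemma now holds for all $d\ge1$.

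The zeros of $z\mapsto p(\xi+ze_1)+\mu$ are simple and are given by \eqref{eq:zeros}, where now
\begin{equation*}
  2\cosh\kappa=2+\mu+\sum_{j=2}^d(2-2\cos\xi_j).
\end{equation*}
The function $\kappa$ has a positive minimum $\kappa_0$, attained only at $\xi'=0$. When $d=1$, we simply have $\kappa=\kappa_0$.

Let $0<r<\min\{1,\kappa_0\}$. Let $\gamma$ run vertically from $0$ to $i(\kappa_0-r)$, once counterclockwise around the circle $|z-i\kappa_0|=r$, and vertically back to $0$. The vertical parts meet no zeros, so $Z=\{\xi_1^2+(\kappa-\kappa_0)^2=r^2\}$ is null. By the argument principle, the continued symbol equals $e^{2\pi is}m$ on
\begin{equation*}
  E_r=\{\xi:\xi_1^2+(\kappa-\kappa_0)^2<r^2\}
\end{equation*}
and equals $m$ almost everywhere else. Proposition~\ref{prop:continuation} and Lemma~\ref{lem:drop} give \eqref{eq:contradiction}. The sets $E_r$ are open, nonempty, and shrink to the origin, so Lemma~\ref{lem:local-rank} again shows that $n(m)=0$ or $n'(m)=0$.

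This proves Theorem~\ref{thm:main} for the shifted operator. The proofs of Theorems~\ref{thm:stab} and~\ref{thm:zeros} use only that theorem and the fact that the symbol is real, even, continuous, and smooth away from the origin.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:identity}}\label{app:A}

We first recall why the regularized Fuglede--Kadison determinant is log-subharmonic \cite{FK,Brown}.

\begin{lemma}\label{lem:subharmonic}
If $B$ is a holomorphic $\cA$-valued function on an open subset of $\C$, then $\tau\log(1+B^*B)$ is subharmonic.
\end{lemma}

\begin{proof}
Put $H=1+B^*B$ and write $B'$ for the complex derivative of $B$. Differentiating the identity $\log H=\int_0^\infty\big((1+t)^{-1}-(H+t)^{-1}\big)\dd t$ and using the trace property, we get
\begin{equation*}
  \partial_z\,\tau\log H=\tau(H^{-1}\partial_zH)=\tau(H^{-1}B^*B').
\end{equation*}
Since $\partial_{\bar z}H=(B')^*B$ and $1-BH^{-1}B^*=(1+BB^*)^{-1}$, it follows that
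\begin{align*}
  \partial_{\bar z}\partial_z\,\tau\log H&=\tau\big(H^{-1}(B')^*B'\big)-\tau\big(H^{-1}(B')^*BH^{-1}B^*B'\big)\\
  &=\tau\big(H^{-1/2}(B')^*(1+BB^*)^{-1}B'H^{-1/2}\big)\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
We may assume that $0\le r\le1$ and that the segment, denoted by $I$, is closed. By the lower semicontinuity of the rank, it suffices to treat a point $z_0\in O$ that is not on the line through $I$.

Choose a closed triangle $\Delta\subset O$ that has $I$ as a side and contains $z_0$ in its interior. Let $h\ge0$ be continuous on $\Delta$, harmonic inside, zero on the other two sides, and not identically zero. Then $h(z_0)>0$, and in the interior of $\Delta$ we can write $h=\RE F$ with $F$ holomorphic. For $t>0$, consider
\begin{equation*}
  \psi_t(z)=\tau\log\big(1+e^{2th(z)}A(z)^*A(z)\big).
\end{equation*}
This function is continuous on $\Delta$. It is subharmonic in the interior, by Lemma~\ref{lem:subharmonic} applied to $B=e^{tF}A$.

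Let $C=\max_\Delta\|A\|^2$. On $I$, the operator $\log(1+e^{2th}A^*A)$ has rank at most $r$, and therefore
\begin{equation*}
  \psi_t\le r\log(1+Ce^{2th})\le2rth+\log(1+C).
\end{equation*}
On the other two sides $h=0$, so the bound $\psi_t\le2rth+\log(1+C)$ holds there too. By the maximum principle, it holds at $z_0$.

Let $\lambda$ be the spectral distribution of $A(z_0)^*A(z_0)$ with respect to $\tau$. We have shown that
\begin{equation*}
  \int_{[0,C]}\frac{\log(1+e^{2th(z_0)}x)}{2th(z_0)}\dd\lambda(x)\le r+\frac{\log(1+C)}{2th(z_0)} .
\end{equation*}
The integrand is nonnegative and, as $t\to\infty$, tends to one for every $x>0$. Fatou's lemma gives $\rk A(z_0)=\lambda((0,C])\le r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{BS} D.~Berger and R.~L. Schilling, \emph{On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357.

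\bibitem{Brown} L.~G. Brown, \emph{Lidski\u{\i}'s theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. \textbf{123}, Longman, 1986, 1--35.

\bibitem{CRSTV} \'O.~Ciaurri, L.~Roncal, P.~R. Stinga, J.~L. Torrea, and J.~L. Varona, \emph{Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications}, Adv. Math. \textbf{330} (2018), 688--738.

\bibitem{Coburn} L.~A. Coburn, \emph{Weyl's theorem for nonnormal operators}, Michigan Math. J. \textbf{13} (1966), 285--288.

\bibitem{CL} G.~Covi and M.~Lassas, \emph{An inverse problem for fractional random walks on finite graphs}, arXiv:2408.05072.

\bibitem{FRR} A.~Fern\'andez-Bertolin, L.~Roncal, and A.~R\"uland, \emph{On (global) unique continuation properties of the fractional discrete Laplacian}, J. Funct. Anal. \textbf{286} (2024), 110375. Numbering as in arXiv:2202.02724.

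\bibitem{FK} B.~Fuglede and R.~V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. (2) \textbf{55} (1952), 520--530.

\bibitem{Ghosh} S.~Ghosh, \emph{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields \textbf{163} (2015), 643--665.

\bibitem{GRSU} T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann, \emph{Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement}, J. Funct. Anal. \textbf{279} (2020), 108505.

\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem{KNS} A.~Kulikov, F.~Nazarov, and M.~Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{Landau} H.~J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

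\bibitem{LPV} D.~Lenz, N.~Peyerimhoff, and I.~Veseli\'c, \emph{Groupoids, von Neumann algebras and the integrated density of states}, Math. Phys. Anal. Geom. \textbf{10} (2007), 1--41.

\bibitem{Li} L.~Li, \emph{The fractional Calder\'on problem on finite Cayley graphs}, arXiv:2610.24584.

\bibitem{LSZ} S.~Liu, Y.~Shi, and Z.~Zhang, \emph{Localization and unique continuation for the Anderson--Bernoulli model with long-range hopping on $\Z$}, arXiv:2607.03472.

\bibitem{Lyons} R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

\bibitem{Motta} R.~Motta, \emph{Uniqueness and non-uniqueness pairs for the fractional Laplacian}, arXiv:2604.12997.

\bibitem{Riesz} M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\bibitem{Thomas} L.~E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

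\end{thebibliography}

\end{document}
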